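\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\def\bX{\mathbb X}
\def\bS{\mathbb S}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bK{\mathbb K}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cR{\mathcal R}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\sgn{\operatorname{sgn}}
\def\la{\langle}
\def\ra{\rangle}

\newtheoremstyle{slanted}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{slanted}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheoremstyle{upright}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{upright}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}

\begin{document}

\title{Folded Cycles in Flexible Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

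\begin{abstract}
We prove that in a flexible polyhedron in Euclidean, hyperbolic or
spherical space of any dimension $n\ge3$, every face of codimension two
with a varying dihedral angle lies on a cycle of such faces that can be
folded isometrically into the space of dimension $n-2$. For $\bR^3$ this
is the zero-sum theorem of Gallet, Grasegger, Legersk\'y and Schicho.
We also show that folded cycles account for all orders of growth of the
dihedral angles at infinity, and we determine which triangulated spheres
have flexible realizations.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\bX^n$, $n\ge3$, be the Euclidean space, the hyperbolic space or the
sphere. Let $K$ be an oriented pseudomanifold of dimension $n-1$. By this
we mean a finite pure simplicial complex with oriented $(n-1)$-simplices
({\em facets}) such that every $(n-2)$-simplex ({\em ridge}) lies in
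exactly two facets, which induce opposite orientations on it.
A {\em polyhedron} is a map $P$ from the vertices of $K$ to $\bX^n$ that
takes every facet to a nondegenerate simplex. Self-intersections are
allowed. A {\em flex} is a continuous path of polyhedra that starts at $P$
and preserves the lengths of the edges. A ridge {\em moves} if its
dihedral angle is not constant along the flex, and $P$ is {\em flexible}
if some flex has a moving ridge. We ask what the existence of such a flex
says about the lengths of the edges.

In $\bR^3$ there is a simple necessary condition: some closed path of
edges has length zero if its edges are counted with suitable signs.
For suspensions this goes back to Connelly \cite{C} and Mikhalev \cite{M}.
For arbitrary polyhedra it was proved by Gallet, Grasegger, Legersk\'y and
Schicho \cite{GGLS}. Flexible polyhedra exist in all dimensions and in all
three geometries \cite{G}, but to our knowledge no such cycles were known
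to exist for $n\ge4$. We show that they always do.

\begin{Definition}\label{folded}
A {\em folded cycle} of $P$ is a nonzero simplicial $(n-2)$-cycle $c$ of
$K$ with coefficients $0,\pm1$, together with a map $f$ from the vertices
of $c$ to the oriented space $\bX^{n-2}$ of the same curvature, such that
\begin{equation}\label{iso}
d(f(u),f(v))=d(P(u),P(v))\tag{$\star$}
\end{equation}
whenever the vertices $u,v$ of $c$ are joined by an edge of $K$.

Let $\cR$ be the set of ridges. The {\em fold vector} $s\in\bZ^\cR$ of
$(c,f)$ is defined as follows. If $\sigma$ does not occur in $c$ then
$s_\sigma=0$. Otherwise we orient $\sigma$ so that its coefficient in $c$
is $1$, and put $s_\sigma=1$ or $-1$ according as the simplex $f(\sigma)$
is positively or negatively oriented.
\end{Definition}

\begin{Theorem}\label{main}
Every ridge that moves during a flex of $P$ lies on a folded cycle
$(c,f)$ all of whose ridges move. Moreover, \eqref{iso} holds for any two
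vertices of $c$ whose distance is constant during the flex.
\end{Theorem}

\begin{Corollary}\label{zerosum}
Every moving ridge lies on a cycle $c$ of moving ridges such that
$$\sum_{\sigma\in c}\pm\vol(\sigma)=0$$
for some choice of signs. In the spherical case, $0$ has to be replaced by
an integer multiple of $\vol(\bS^{n-2})$.
\end{Corollary}

For $n\ge4$ the theorem says much more than the corollary. For example, an
octahedral $2$-cycle has $12$ edges, and its maps to the plane depend on
$9$ parameters up to congruence. Thus folding it imposes three conditions
on the lengths, while the signed sum of areas imposes one. Since $K$ has
finitely many cycles with coefficients $0,\pm1$, Theorem~\ref{main} gives
an explicit finite test: a polyhedron without folded cycles is not
flexible.

Theorem~\ref{main} follows from a more precise statement. Let $\cC$ be the
variety of complex polyhedra with the same edge lengths as $P$. The
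exponentials $q_\sigma=e^{i\alpha_\sigma}$ of the dihedral angles are
invertible regular functions on $\cC$, see Section~\ref{torus}. They define
a morphism to a torus,
$$q:\,\cC\to(\bC^*)^\cR.$$
We study the directions in which its image goes to infinity.
Let $\bK=\bC((t))$.

\begin{Theorem}\label{amoeba}
Take any $\bK$-point of $\cC$ and put $k_\sigma=\ord_tq_\sigma$. Then
$$k=s^1+\ldots+s^m,$$
where $s^1,\ldots,s^m$ are fold vectors of $P$ and there is no
cancellation: every nonzero entry $s^j_\sigma$ is equal to
$\sgn k_\sigma$.
\end{Theorem}

\begin{Corollary}\label{linear}
During any flex, the increment of the vector of dihedral angles stays in
the real span of the fold vectors of $P$.
\end{Corollary}

The closest earlier result in high dimensions is due to Gaifullin and
Ignashchenko \cite{GI}, who also work with the functions $q_\sigma$. They
proved that the Dehn invariant $\sum\vol(\sigma)\otimes\alpha_\sigma$ of a
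Euclidean polyhedron is constant during a flex. This yields a rational
linear relation among the volumes of the ridges of a flexible polyhedron,
with no control of its coefficients or of the shape of its support.
Their theorem follows from Corollary~\ref{linear}, because in the
Euclidean case every fold vector is orthogonal to the vector of volumes.

A folded cycle is necessary for flexibility, and we do not claim that it
is sufficient for a given polyhedron. There is, however, a converse for
combinatorial types. It applies in particular to all triangulated spheres,
and it is analogous to the description of graphs with flexible planar
realizations in \cite{GLS}.

\begin{Theorem}\label{types}
Let $K$ be a triangulation of a closed oriented $(n-1)$-manifold with
$H_{n-2}(K;\bZ/2)=0$. A flexible polyhedron of type $K$ exists in $\bX^n$
if and only if $K$ has a nonzero $(n-2)$-cycle modulo $2$ whose set of
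vertices contains no facet.
\end{Theorem}

The proof of Theorem~\ref{amoeba} uses three ideas from elsewhere:
\begin{itemize}
\item The boundary of a subvariety of a torus is governed by the orders of
vanishing of the coordinates along arcs, see \cite[\S2]{T}.
\item Kneser's neighbors of unimodular lattices \cite{K}. In rank $3$ they
form the tree of $PGL_2$ \cite{S}.
\item The construction by Culler and Shalen \cite{CS} of a hypersurface
from an ideal point of a curve, as the preimage of the midpoint of an edge
of a tree.
\end{itemize}
In our situation the graph of lattices is not a tree. The point is that
the lattices met while going around one face of codimension three do lie
in a tree. This is explained in Section~\ref{lattices}. The resulting
cycles are folded in Section~\ref{folding}, and the statements above are
deduced in Section~\ref{proofs}.

\section{The Torus of Dihedral Angles}\label{torus}

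\begin{Review}\textsc{A Common Model.}\label{model}
Let $\kappa\in\{0,-1,1\}$ be the curvature. Let $E$ be a real vector space
with a symmetric bilinear form of signature $(n+1,1)$, and let
$\eta\in E$ be a nonzero vector with $\la\eta,\eta\ra=-\kappa$. We realize
$\bX^n$ as a connected component of
$$\{\xi\in E\ |\ \la\xi,\xi\ra=0,\ \la\xi,\eta\ra=-1\}.$$
If $\xi,\xi'\in\bX^n$ are at distance $d$, then $-2\la\xi,\xi'\ra$ is equal
to $d^2$, $4\sinh^2(d/2)$ or $4\sin^2(d/2)$, respectively. There are two
components only if $\kappa=-1$, and then points of different components
have a positive product.

Points $\xi_1,\ldots,\xi_r$ form a nondegenerate simplex if and only if
$\eta,\xi_1,\ldots,\xi_r$ are linearly independent. The span of these
vectors then has signature $(r,1)$, because $\eta$ and $\xi_1$ span a plane
of signature $(1,1)$. So their Gram determinant is negative, and their
orthogonal complement is positive definite. We fix a volume form $\det$ on
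$E$ such that the Gram determinant of any $n+2$ vectors is $-\det^2$.
An $n$-simplex is positively oriented if
$\det(\eta,\xi_1,\ldots,\xi_{n+1})>0$. The same conventions apply to
$\bX^{n-2}$.
\end{Review}

\begin{Review}\textsc{Complex Polyhedra.}
Let $\Gamma$ be a graph on the vertices of $K$ that contains all edges
of $K$. Let $\cC_\Gamma$ be the affine variety of tuples $(\xi_v)$ of
vectors in $E\otimes\bC$, indexed by the vertices, such that
$$\la\xi_v,\xi_v\ra=0,\qquad\la\xi_v,\eta\ra=-1,\qquad
\la\xi_u,\xi_v\ra=\la P(u),P(v)\ra\quad\hbox{for }uv\in\Gamma.$$
It may be reducible. If $\Gamma$ is the graph of $K$, this is the variety
$\cC$ of the introduction. In general $\cC_\Gamma\subset\cC$.

Consider a point of $\cC$ over any field containing $\bC$. For a nonempty
face $\rho$ of $K$, let $E_\rho$ be the span of $\eta$ and the $\xi_v$,
$v\in\rho$. The Gram matrix of these vectors is the same as for $P$.
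We denote its determinant by $-D_\rho^2$, where $D_\rho>0$. In particular,
$E_\rho$ is nondegenerate. Its orthogonal complement has dimension $1$ for
a facet, $2$ for a ridge, and $3$ for an $(n-3)$-face.
\end{Review}

\begin{Review}\textsc{Dihedral Angles.}\label{angles}
For a positively ordered facet $\Delta=(u_1,\ldots,u_n)$, define a vector
$\nu$ by
$$D_\Delta\,\la\nu,x\ra=\det(\eta,\xi_{u_1},\ldots,\xi_{u_n},x)
\quad\hbox{for all }x.$$
It spans $E_\Delta^\perp$, so $\la\nu,\nu\ra\ne0$. Putting $x=\nu$ and
squaring, we get $\la\nu,\nu\ra=1$.

Now write $\Delta=(a,v_1,\ldots,v_{n-1})$, again in a positive order. Then
the ridge $\sigma=(v_1,\ldots,v_{n-1})$ carries the orientation induced by
$\Delta$. We abbreviate $\xi_{v_1},\ldots,\xi_{v_{n-1}}$ to $\xi_\sigma$.
The component of $\xi_a$ in $E_\sigma$ is a combination of $\eta$ and
$\xi_\sigma$ with constant real coefficients. Its component in
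$E_\sigma^\perp$ is $h\mu$, where $h=D_\Delta/D_\sigma$ and
$\la\mu,\mu\ra=1$. Thus $\mu,\nu$ is an orthonormal basis of
$E_\sigma^\perp$ and
\begin{equation}\label{det}
\det(\eta,\mu,\xi_\sigma,\nu)=D_\sigma.
\end{equation}
The other facet $\Delta'=\sigma\cup\{b\}$ gives $h',\mu',\nu'$ in the same
way. It induces the opposite orientation on $\sigma$, and so
$\det(\eta,\mu',\xi_\sigma,\nu')=-D_\sigma$. An isometry of a plane with
determinant $-1$ exchanges the two isotropic lines. Therefore the vectors
$e_\pm=\mu\pm i\nu$ and $e'_\pm=\mu'\pm i\nu'$ satisfy
\begin{equation}\label{q}
e'_+=q_\sigma e_-,\qquad e'_-=q_\sigma^{-1}e_+
\end{equation}
for some scalar $q_\sigma$. Since $\la e_+,e_-\ra=2$, we have
$q_\sigma^{\pm1}=\frac12\la e_\pm,e'_\pm\ra$. Hence $q_\sigma$ is an
invertible regular function on $\cC$, and it does not depend on the order
of $\Delta$ and $\Delta'$.

For a real polyhedron, $\mu'=\mu\cos\alpha_\sigma+\nu\sin\alpha_\sigma$,
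where $\alpha_\sigma$ is the oriented dihedral angle, and
$q_\sigma=e^{i\alpha_\sigma}$. Along a flex we choose $\alpha_\sigma$
continuously. On all of $\cC$ we have
\begin{equation}\label{diag}
\la\xi_a,\xi_b\ra=\hbox{const}+\tfrac12hh'(q_\sigma+q_\sigma^{-1}).
\end{equation}
In particular, $\sigma$ moves if and only if the distance between $a$ and
$b$ varies.
\end{Review}

\begin{Lemma}\label{arc}
If an invertible regular function $g$ on $\cC_\Gamma$ takes infinitely many
values, then $\ord_tg>0$ at some $\bK$-point of $\cC_\Gamma$.
\end{Lemma}

\begin{proof}
The function is not constant on some irreducible component, and hence on
some irreducible curve in $\cC_\Gamma$. So it has a zero on the smooth
projective model of this curve. Expand the coordinates in a local parameter
at this zero.
\end{proof}

\section{Lattices and Cycles}\label{lattices}

Let $\cO=\bC[[t]]$. An $\cO$-lattice in a nondegenerate quadratic space
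over $\bK$ is {\em unimodular} if it is equal to its dual. Two unimodular
lattices $L,L'$ are {\em neighbors} if $L/(L\cap L')$ has length $1$. This
relation is symmetric, because the transition matrix between bases of $L$
and $L'$ has a unit determinant. The following lemma is well known, see
\cite{K,S}, but we include its short proof.

\begin{Lemma}\label{tree}
In a space of dimension $3$, the graph of neighbors is a forest.
\end{Lemma}

\begin{proof}
Let $L,L'$ be neighbors and take any $x\in L'\setminus L$. Then
$L'=L\cap L'+\cO x$ and $tx\in L\setminus tL$. The class of $tx$ spans an
isotropic line $\lambda(L,L')\subset L/tL$, which does not depend on $x$.
By duality,
$$L\cap L'=\{y\in L\ |\ \la x,y\ra\in\cO\},$$
which is the preimage of $\lambda(L,L')^\perp$.

The line $\lambda(L,L')$ determines $L'$. Indeed, let $L''$ be a neighbor
of $L$ with the same line. Then $L\cap L''=L\cap L'$, and $L''$ contains a
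vector $x+y$ with $y\in L$. Since $x$, $y$ and $x+y$ have integral squares,
$\la x,y\ra\in\cO$. So $y\in L\cap L'$ and $L''=L'$.

Now let $L_0,\ldots,L_m$, $m\ge1$, be a walk without backtracking. Take
$y\in L_0\setminus L_1$. We claim that for $1\le j\le m$ the vector $t^jy$
lies in $L_j$ and its class spans $\lambda(L_j,L_{j-1})$. For $j=1$ this is
the definition. Assume it for some $j<m$. The isotropic lines
$\lambda(L_j,L_{j-1})$ and $\lambda(L_j,L_{j+1})$ are different. They are
not orthogonal, because a nondegenerate space of dimension $3$ has no
totally isotropic planes. Therefore $t^jy\in L_j\setminus L_{j+1}$, which
gives the claim for $j+1$. In particular $t^my\notin tL_m$. So
$y\notin L_m$ and $L_m\ne L_0$.
\end{proof}

Until the end of Section~\ref{folding} we fix a $\bK$-point of $\cC_\Gamma$
and put $k_\sigma=\ord_tq_\sigma$.

\begin{Review}\textsc{The Path of a Ridge.}\label{path}
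For a nonempty face $\rho$, let $M_\rho$ be the $\cO$-span of $\eta$ and
the $\xi_v$, $v\in\rho$. Its Gram matrix is constant and invertible, so it
is a unimodular lattice in $E_\rho$. To a facet $\Delta$ we attach the
unimodular lattice
$$L_\Delta=M_\Delta\oplus\cO\nu\subset E\otimes\bK.$$
Let $\sigma$ be the common ridge of $\Delta$ and $\Delta'$. In the notation
of \ref{angles}, put
$$L_j=M_\sigma\oplus\cO\,t^{-j}e_+\oplus\cO\,t^je_-,\qquad j\in\bZ.$$
These lattices are unimodular and pairwise different, and consecutive ones
are neighbors. We have $L_0=L_\Delta$, and \eqref{q} gives
$L_{k_\sigma}=L_{\Delta'}$. As $j$ runs from $0$ to $k_\sigma$, we get a
path $\gamma(\Delta,\sigma)$ with $|k_\sigma|$ steps from $L_\Delta$ to
$L_{\Delta'}$. By \eqref{q} again, $\gamma(\Delta',\sigma)$ is the same
path traversed backwards.
\end{Review}

\begin{Definition}
Let $w=(L,L')$ be an ordered pair of neighbors in $E\otimes\bK$. Put
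$\epsilon(\Delta,\sigma)=1$ if $\gamma(\Delta,\sigma)$ has a step from $L$
to $L'$, put $\epsilon(\Delta,\sigma)=-1$ if it has a step from $L'$ to
$L$, and put $\epsilon(\Delta,\sigma)=0$ otherwise. We define a chain
$$c_w=\sum_{\sigma\in\cR}\epsilon(\Delta,\sigma)\,\sigma_\Delta,$$
where $\Delta$ is a facet containing $\sigma$ and $\sigma_\Delta$ is the
ridge with the orientation induced by $\Delta$. The choice of $\Delta$ does
not matter, since the other choice changes the sign of both factors.
\end{Definition}

\begin{Proposition}\label{cycle}
$c_w$ is a cycle.
\end{Proposition}

\begin{proof}
Fix an ordered $(n-3)$-face $\rho$. Its link is a disjoint union of
polygons. Take one of them. Since $K$ is oriented, we can number its
vertices $u_1,\ldots,u_r$ cyclically so that all facets
$\Delta_l=(\rho,u_l,u_{l+1})$ are positively ordered. Let
$\sigma_l=(\rho,u_l)$. The coefficient of $\sigma_l$ in
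$\partial\Delta_{l-1}$ and the coefficient of $\rho$ in $\partial\sigma_l$
are both $(-1)^{n-2}$. So the polygon contributes
$$\sum_{l=1}^r\epsilon(\Delta_{l-1},\sigma_l)$$
to the coefficient of $\rho$ in $\partial c_w$. The paths
$\gamma(\Delta_{l-1},\sigma_l)$ fit together into a closed walk, and this
sum is the algebraic number of its steps from $L$ to $L'$.

Every lattice of the walk contains the unimodular lattice $M_\rho$. Hence
it is the orthogonal sum of $M_\rho$ and a unimodular lattice in
$E_\rho^\perp$, and neighbors correspond to neighbors. Since
$\dim E_\rho^\perp=3$, the walk lies in a forest by Lemma~\ref{tree}.
Therefore it crosses every edge equally often in both directions, and the
sum is zero.
\end{proof}

We call two ridges of $c_w$ adjacent if they share an $(n-3)$-face. The
classes of the equivalence relation generated by adjacency split $c_w$ into
{\em components}. Different components have no common $(n-3)$-faces, so
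each of them is a cycle.

\section{Folding}\label{folding}

\begin{Proposition}\label{fold}
Every component $c$ of $c_w$ has a map $f$ to $\bX^{n-2}$ such that
\eqref{iso} holds for all vertices $u,v$ of $c$ with $uv\in\Gamma$, and the
fold vector of $(c,f)$ satisfies $s_\sigma=\sgn k_\sigma$ for all ridges
$\sigma$ of $c$.
\end{Proposition}

The proof occupies this section. Let $w=(L,L')$. Consider the complex
vector space
$$W=(L\cap L')/t(L+L').$$
Since $\la L\cap L',L+L'\ra\subset\cO$, reduction modulo $t$ defines a
bilinear form on $W$. We denote classes in $W$ by a bar.

\begin{Lemma}\label{basis}
For every ridge $\sigma$ of $c_w$, the vectors $\eta$ and $\xi_v$,
$v\in\sigma$, lie in $L\cap L'$, and their classes form a basis of $W$.
\end{Lemma}

\begin{proof}
In the notation of \ref{path}, $\{L,L'\}=\{L_j,L_{j+1}\}$ for some $j$.
Therefore
\begin{align*}
L\cap L'&=M_\sigma\oplus\cO\,t^{-j}e_+\oplus\cO\,t^{j+1}e_-,\\
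t(L+L')&=tM_\sigma\oplus\cO\,t^{-j}e_+\oplus\cO\,t^{j+1}e_-,
\end{align*}
and $W=M_\sigma/tM_\sigma$.
\end{proof}

We put $f(v)=\bar\xi_v$ for every vertex $v$ of $c$. The products
prescribed in the definition of $\cC_\Gamma$ are constants, so they survive
reduction:
\begin{equation}\label{prod}
\begin{gathered}
\la\bar\eta,\bar\eta\ra=-\kappa,\qquad\la f(v),f(v)\ra=0,\qquad
\la f(v),\bar\eta\ra=-1,\\
\la f(u),f(v)\ra=\la P(u),P(v)\ra\quad\hbox{for }uv\in\Gamma.
\end{gathered}
\end{equation}
Thus $f$ folds $c$ into a complexification of $\bX^{n-2}$. Next we show
that its image is real.

\begin{Lemma}\label{real}
The real span $W_\sigma$ of $\bar\eta$ and the $f(v)$, $v\in\sigma$, is the
same for all ridges $\sigma$ of $c$.
\end{Lemma}

\begin{proof}
It suffices to compare adjacent ridges $\sigma=\rho\cup\{u\}$ and
$\sigma'=\rho\cup\{u'\}$. Let $U$ be the real span of $\bar\eta$ and the
$f(v)$, $v\in\rho$. Its complex span is nondegenerate, and its orthogonal
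complement in $W$ is a complex line. By \eqref{prod}, the Gram matrices of
$\rho$, $\sigma$ and $\sigma'$ in $W$ are the same as for $P$. It follows
that
$$f(u)\in U+z,\qquad f(u')\in U+z',$$
where $z$ and $z'$ lie on this line and have the squares
$(D_\sigma/D_\rho)^2$ and $(D_{\sigma'}/D_\rho)^2$. Both squares are
positive real numbers. So $z'$ is a nonzero real multiple of $z$, and
$W_\sigma=W_{\sigma'}$.
\end{proof}

Denote this real space by $W_\bR$. It has signature $(n-1,1)$, so the pair
$(W_\bR,\bar\eta)$ is a model of $\bX^{n-2}$ as in \ref{model}. If
$\kappa=-1$ then all points $f(v)$ lie on the same component of the
quadric, because the graph of $c$ is connected and the products along its
edges are negative. Now \eqref{prod} gives \eqref{iso}.

It remains to orient $W_\bR$. Choose $x\in L'\setminus L$ and
$y\in L\setminus L'$. Then $\la x,y\ra$ has order exactly $-1$. Indeed,
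$tx\in L$, and if $\la x,y\ra$ were integral then $y$ would lie in the dual
of $L'=L\cap L'+\cO x$. For $u_0,\ldots,u_{n-1}\in L\cap L'$, put
$$\omega(u_0,\ldots,u_{n-1})=
\frac{i\,\det(u_0,x,u_1,\ldots,u_{n-1},y)}{\la x,y\ra}\ \bmod t.$$
This makes sense because $\det$ is integral on any unimodular lattice, so
that the numerator has order at least $-1$.

\begin{Lemma}\label{sign}
The form $\omega$ does not depend on $x$ and $y$, and it descends to $W$.
If a ridge $\sigma$ is ordered so that its coefficient in $c_w$ is $1$,
then
$$\omega(\eta,\xi_\sigma)=D_\sigma\sgn k_\sigma.$$
\end{Lemma}

\begin{proof}
Each of $x,y$ is unique up to multiplication by a unit and addition of a
vector of $L\cap L'$. The first operation does not change the fraction. The
second changes the numerator and the denominator by elements of $\cO$,
since the vectors in the added terms all lie in $L$ or all lie in $L'$. So
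it does not change the fraction modulo $t$. Furthermore,
$$t(L+L')=t(L\cap L')+\cO\,tx+\cO\,ty,$$
and therefore $\omega$ vanishes if one of its arguments lies in $t(L+L')$.

Let $\Delta$ be the facet that induces the chosen orientation of $\sigma$.
Then $\gamma(\Delta,\sigma)$ has a step from $L$ to $L'$. If $k_\sigma>0$
then $(L,L')=(L_j,L_{j+1})$, and we can take $x=t^{-j-1}e_+$ and
$y=t^je_-$. By \eqref{det},
$$\omega(\eta,\xi_\sigma)=
\frac{i\,\det(\eta,e_+,\xi_\sigma,e_-)}{\la e_+,e_-\ra}
=\frac{i\,(-2iD_\sigma)}2=D_\sigma.$$
If $k_\sigma<0$ then $(L,L')=(L_{j+1},L_j)$. So $x$ and $y$ are exchanged,
and the result is $-D_\sigma$.
\end{proof}

By Lemmas~\ref{basis} and~\ref{sign}, $\omega$ restricts to a real volume
form on $W_\bR$. With the orientation that it defines,
$s_\sigma=\sgn k_\sigma$ for all ridges of $c$. This proves
Proposition~\ref{fold}.\qed

\section{Flexible Polyhedra}\label{proofs}

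\begin{proof}[Proof of Theorem~\ref{amoeba}]
Only finitely many unordered pairs of neighbors occur as steps of the paths
$\gamma(\Delta,\sigma)$. Order each of them arbitrarily. Let
$s^1,\ldots,s^m$ be the fold vectors given by Proposition~\ref{fold} for
all components of all the resulting cycles $c_w$. The path of $\sigma$ has
$|k_\sigma|$ different steps. So $\sigma$ occurs in exactly $|k_\sigma|$ of
these components, each time with the entry $\sgn k_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be the graph of all pairs of vertices whose distance is
constant during the flex. Then the flex is a path in $\cC_\Gamma$. If
$\sigma$ moves then $q_\sigma$ takes infinitely many values on this path.
By Lemma~\ref{arc}, there is a $\bK$-point of $\cC_\Gamma$ with
$k_\sigma>0$. Let $w$ be a step of the path of $\sigma$, and let $c$ be the
component of $c_w$ that contains $\sigma$. Proposition~\ref{fold} gives the
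required map $f$.

If a ridge $\tau$ does not move, then its two opposite vertices are joined
in $\Gamma$. By \eqref{diag}, $q_\tau+q_\tau^{-1}$ is constant on
$\cC_\Gamma$. Therefore $k_\tau=0$, and $\tau$ does not occur in $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zerosum}]
For any folded cycle, $f$ extends to a continuous map from the support of
$c$ to $\bX^{n-2}$ that takes each ridge to a congruent geodesic simplex.
Since $c$ is a cycle and $\bX^{n-2}$ is connected, the sum of $s_\sigma$
over the simplices $f(\sigma)$ that contain a general point does not depend
on the point. Call this integer $\delta$. It is zero if $\bX^{n-2}$ is not
compact. Integrating, we see that $\sum s_\sigma\vol(\sigma)$ is zero in
the Euclidean and hyperbolic cases, and is $\delta\vol(\bS^{n-2})$ in the
spherical case. Apply this to the cycle of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
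Let $\lambda\in\bZ^\cR$ be orthogonal to all fold vectors. By
Theorem~\ref{amoeba}, the function $\prod q_\sigma^{\lambda_\sigma}$ has
order zero at every $\bK$-point of $\cC$. By Lemma~\ref{arc}, it takes only
finitely many values. So $\sum\lambda_\sigma\alpha_\sigma$ is constant
along any flex, by continuity. Fold vectors are integral, so such vectors
$\lambda$ cut out their real span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}]
Suppose that a flexible polyhedron exists, and let $(c,f)$ be given by
Theorem~\ref{main}. The reduction of $c$ modulo $2$ is nonzero and has the
same vertices. If these vertices contained a facet, then \eqref{iso} would
give a nondegenerate $(n-1)$-simplex in $\bX^{n-2}$, which is impossible.

Conversely, let $c$ be a cycle as in the statement. Then $c$ is the
boundary modulo $2$ of a set $B$ of facets. Let $v$ be a vertex outside
$c$. The facets containing $v$ are connected through ridges containing $v$,
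and none of these ridges occurs in $c$. So either all of these facets
belong to $B$, in which case we call $v$ {\em inner}, or none of them does.

Fix a totally geodesic subspace $Y\subset\bX^n$ of codimension $2$. Place
the vertices of $c$ at general points of $Y$, and the other vertices at
general points of $\bX^n$. Every facet has at most $n-1$ vertices in $Y$,
so it is nondegenerate. Now rotate the inner vertices about $Y$ and keep
the others fixed. The facets in $B$ are rotated and the other facets stay
in place, so this is a flex. Every ridge of $c$ spans $Y$, and exactly one
of its two facets is rotated. Hence this ridge moves.
\end{proof}

\begin{Remark}
The orientation of $K$ was used only to determine signs. The lattices
$L_\Delta$ and the paths between them do not change if some normals $\nu$
are reversed. So Theorem~\ref{main} also holds for non-orientable
pseudomanifolds, with the same proof, if $c$ is understood as a cycle
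modulo $2$.
\end{Remark}

\end{document}
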